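\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathscr U}

\title[The generalized Goresky-Klapper conjecture]{A short proof of a generalization of the Goresky-Klapper conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(x)=Ax^k$ mod $p$ permute the nonzero least residues mod $p$, with $k\neq 1,(p+1)/2$. Cochrane, Mossinghoff, Pinner and Richardson proved that $f$ sends part of every residue class mod $n$ into every residue class mod $n$ when $p>4\cdot 10^{29}n^{184/3}$. We give a short, elementary and self-contained proof, which needs only $p>5\cdot 10^{23}n^{40}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $A$ and $k$ be integers with
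\begin{equation}\label{range}
p\nmid A,\qquad 1\leq k<p-1,\qquad \gcd(k,p-1)=1.
\end{equation}
These conditions, assumed throughout, make
$$ f(x)=Ax^k \text{ mod } p $$
a permutation of $\{1,\ldots,p-1\}$. A conjecture of Goresky \& Klapper \cite{GK} asserts that for $p>13$ the only such map preserving the set of even residues is the identity. Bourgain, Cochrane, Paulhus and Pinner \cite{BCPP} settled this for large $p$, and Cochrane and Konyagin \cite{CK} for all $p$.

For a modulus $n\geq 2$ the even and odd residues are replaced by the classes
$$ I_j:=\{x\; :\; 1\leq x\leq p-1,\;\; x\equiv j \text{ mod } n\},\qquad j=1,\ldots,n. $$
In the terminology of \cite{PartI}, $f$ is of Type (iv) if $f(I_i)\cap I_j=\emptyset$ for some $i,j$. The exponents $k=1$ and $k=(p+1)/2$ give Type (iv) maps for arbitrarily large $p$, for instance with $A=1$ and $n\geq 3$. Cochrane, Mossinghoff, Pinner and Richardson studied these two exponents separately in \cite{PartII}. Their main theorem, \cite[Theorem 1.4]{PartII}, rules out all the others.

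\begin{theorem}[\cite{PartII}]\label{old}
If $k\neq 1,(p+1)/2$ and $p>4\cdot 10^{29}\,n^{184/3}$, then $f(I_i)\cap I_j\neq\emptyset$ for all $i,j$.
\end{theorem}

Their proof divides according to the size of $d$, where
$$ d:=\gcd(k-1,p-1),\qquad L:=(p-1)/d. $$
Note that the two excluded exponents are exactly those with $L=1$ or $2$. For small $d$ they quote \cite[Theorem 3.2]{PartI}. That result depends in turn on the bound $d+O(p^{89/92})$, with an explicit constant, of Cochrane and Pinner \cite{CP11} for the binomial sums
$$ S(a,b):=\sum_{x\in\Z_p}e_p(ax+bx^k), $$
where $\Z_p$ is the field of $p$ elements and $e_p(x)=e^{2\pi i x/p}$. Most of the difficulty lies in this bound. For large $d$ they combine Dirichlet characters and Gauss sums with two counts of the points of $I_i\times I_j$ on a line mod $p$.

Here we prove the following stronger form of Theorem \ref{old}, without quoting any of these results.

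\begin{theorem}\label{main}
If $n\geq 2$, $k\neq 1,(p+1)/2$ and
$$ p>5\cdot 10^{23}\,n^{40}, $$
then $f(I_i)\cap I_j\neq\emptyset$ for all $i,j$.
\end{theorem}

The only tools are linear algebra, counting the roots of a polynomial, and orthogonality of additive characters. In place of \cite{CP11} we use the next estimate, whose whole proof takes little more than a page.

\begin{theorem}\label{binomial}
Let $D$ be a positive integer with $p>4D^5$ and $L\geq 2D^2$. Then
$$ |S(a,b)|^2\leq 2p^2/\sqrt{D} $$
for all $(a,b)\neq(0,0)$ in $\Z_p^2$.
\end{theorem}

For example, $D=\lfloor p^{1/5}/2\rfloor$ gives $S(a,b)=O(p^{19/20})$ whenever $d\leq p^{3/5}$.

Theorem \ref{binomial} comes from counting the solutions of $(x+1)^k-x^k=c$. Passing from a binomial sum to an equation of this kind is classical; see Shparlinski and Voloch \cite{SV} for the history. We count by Stepanov's method \cite{Stepanov}, in the form given to it by Heath-Brown and Konyagin \cite{HBK}. Cochrane and Pinner \cite{CP03} applied the method to binomial sums, and \cite{BCPP,CP11} reach arbitrary exponents with the help of a change of variables $x\mapsto x^t$. The step that we have not seen elsewhere is to build the auxiliary polynomial from the products $X^{r}(X+1)^{r'}$, where $r$ and $r'$ run through the first few multiples of $k$ \emph{reduced mod $p-1$}. The degree is then below $2p$, whatever the size of $k$. If these residues are well spaced, the polynomial is easily seen to be nonzero. If two are close together, the solutions already satisfy an equation of low degree.

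We prove Theorem \ref{binomial} in Section \ref{smalld}. In Section \ref{larged} we treat large $d$, taking from \cite{PartII} the idea of restricting $f$ to a coset on which it is linear, and the argument for choosing the coset. In Section \ref{proofmain} a single standard smoothing argument finishes both cases, so that no counting on lines is needed.

\section{Exponential sums for small $d$}\label{smalld}

We begin with a well-known lemma, used for the same purpose in \cite{HBK}.

\begin{lemma}\label{sparse}
A nonzero polynomial over $\Z_p$ of degree less than $p$, with at most $m$ terms, is not divisible by $(X+1)^m$.
\end{lemma}

\begin{proof}
We use induction on $m$. A monomial does not vanish at $-1$. Given a counterexample with at least two terms, divide by a power of $X$ to make the constant term nonzero, and differentiate. The result has at most $m-1$ terms and is divisible by $(X+1)^{m-1}$. It is nonzero because the degree was less than $p$. This contradicts the induction hypothesis.
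\end{proof}

For $c\in\Z_p$ put
$$ N(c):=|\{x\in\Z_p\; :\; (x+1)^k-x^k=c\}|. $$

\begin{theorem}\label{count}
Let $D$ be a positive integer with $p>4D^5$ and $L\geq 2D^2$. Then $N(c)\leq 3p/D$ for every $c$.
\end{theorem}

\begin{proof}
Let $N$ be the number of solutions $x\neq 0,-1$. Since $p/D>2$ it is enough to show that $N\leq 2p/D$. Set $M=2D^2$, so that $M\leq L\leq p-1$, and define integers $r_0,\ldots,r_{M-1}$ by
$$ r_\mu\equiv \mu k \text{ mod } (p-1),\qquad 0\leq r_\mu<p-1. $$
These are distinct, because $\gcd(k,p-1)=1$.

\vspace{1ex}
\noindent
{\bf Case 1:} $|r_\mu-r_\nu|\geq M$ whenever $\mu\neq\nu$.

With $M^2$ coefficients $\lambda_{\mu\nu}\in\Z_p$ to be chosen, and sums over $0\leq\mu,\nu<M$, let
\begin{align*}
\Psi(X)&:=\sum_{\mu,\nu}\lambda_{\mu\nu}X^{r_\mu}(X+1)^{r_\nu},\\
\Phi(X,Y,T)&:=\sum_{\mu,\nu}\lambda_{\mu\nu}Y^\mu(Y+c)^\nu\bigl(1+(X+1)T\bigr)^{r_\mu}(1+XT)^{r_\nu}.
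\end{align*}
A solution $x\neq 0,-1$ has $x^{r_\mu}=(x^k)^\mu$ and $(x+1)^{r_\nu}=(x^k+c)^\nu$, and hence
\begin{equation}\label{taylor}
\Psi\bigl(x+x(x+1)T\bigr)=\Phi(x,x^k,T).
\end{equation}
For $0\leq m<D$ the coefficient of $T^m$ in $\Phi$ has degree less than $D$ in $X$ and less than $2M-1$ in $Y$. Requiring $T^D\mid\Phi$ therefore imposes at most $D^2(2M-1)<M^2$ homogeneous linear conditions on the $\lambda_{\mu\nu}$, and we fix a nonzero solution of this system. By \eqref{taylor}, $(X-x)^D$ divides $\Psi$ for each of our $N$ values of $x$.

To see that $\Psi\neq 0$, write
$$ \Psi=\sum_\nu P_\nu(X)(X+1)^{r_\nu},\qquad P_\nu(X):=\sum_\mu\lambda_{\mu\nu}X^{r_\mu}. $$
The $P_\nu$ are not all zero. Among those that are nonzero, take the one with $r_\nu$ least. Every other summand is divisible by $(X+1)^{r_\nu+M}$, so $\Psi=0$ would force $(X+1)^M\mid P_\nu$, contrary to Lemma \ref{sparse}. Thus $DN\leq\deg\Psi<2p$.

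\vspace{1ex}
\noindent
{\bf Case 2:} $|r_\mu-r_\nu|<M$ for some $\mu>\nu$.

With $t=\mu-\nu$ and $s=r_\mu-r_\nu$ we have
$$ kt\equiv s \text{ mod } (p-1),\qquad 0<t<M,\qquad 0<|s|<M. $$
Also $s\neq t$, since otherwise $L\mid t$, whereas $t<M\leq L$. For $g\in\Z_p^*$ consider the rational function
$$ R_g(U):=\frac{(gU^t+1)^s}{(g^kU^s+c)^t}, $$
which has degree at most $2|s|t$. Since $p\nmid st$, the nonzero roots of $gU^t+1$ and of $g^kU^s+c$ in $\overline{\Z}_p$ are simple. So at a root of $gU^t+1$ the order of $R_g$ is $s$ or $s-t$. Neither is zero, so $R_g$ is not constant, and it takes the value $1$ at most
$$ 2|s|t<8D^4<2p/D $$
times.

Now if $x=gu^t\neq 0,-1$ is a solution, with $u\in\Z_p^*$, then $g^ku^s+c=x^k+c=(x+1)^k$, and so $R_g(u)=(x+1)^{s-kt}=1$. Each $x\neq 0$ equals $gu^t$ for exactly $p-1$ pairs $(g,u)$, and there are $p-1$ values of $g$. Hence $(p-1)N\leq(p-1)\cdot 2p/D$.
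\end{proof}

\begin{proof}[Proof of Theorem \ref{binomial}]
If $b=0$ then $S(a,b)=0$, so suppose that $b\neq 0$. Expand $|S(a,b)|^2$ as a sum over pairs of elements of $\Z_p$. Each pair of distinct elements is uniquely of the form $(w(x+1),wx)$ with $w\neq 0$, so
$$ |S(a,b)|^2=p+\sum_{c\in\Z_p}N(c)E(c),\qquad E(c):=\sum_{w\neq 0}e_p(aw+bcw^k). $$
As $w\mapsto bw^k$ is injective, orthogonality gives $\sum_c|E(c)|^2=p(p-1)$. As $\sum_cN(c)=p$, Theorem \ref{count} gives $\sum_cN(c)^2\leq 3p^2/D$. By the Cauchy-Schwarz inequality, and since $p>4\sqrt D$,
\[
|S(a,b)|^2\leq p+\sqrt3\,\frac{p^2}{\sqrt D}\leq\Bigl(\frac14+\sqrt3\Bigr)\frac{p^2}{\sqrt D}<\frac{2p^2}{\sqrt D}.\qedhere
\]
\end{proof}

\section{Exponential sums for large $d$}\label{larged}

When $d$ is large $S(a,b)$ need not be small, and we sum over one well chosen coset instead. The first paragraph of the following proof repeats an argument from the proof of \cite[Theorem 1.4]{PartII}.

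\begin{theorem}\label{coset}
Suppose that $L\geq 3$, and let $H$ be a positive integer with $p>2H^4$. Then there is a set $\U\subseteq\Z_p^*$ with $|\U|=d$ such that
$$ \Bigl|\sum_{x\in\U}e_p\bigl(m(ax+bAx^k)\bigr)\Bigr|\leq\sqrt p $$
for all $m\in\Z_p^*$ and all integer pairs $(a,b)\neq(0,0)$ with $|a|,|b|\leq H$.
\end{theorem}

\begin{proof}
We claim that some $C$ in $\mathscr C:=\{Ax^{k-1}:x\in\Z_p^*\}$ has $a+bC\neq 0$ in $\Z_p$ for all these pairs $(a,b)$. If not, we can represent each element of $\mathscr C$ mod $p$ by a fraction $r/s$ with $1\leq|r|,s\leq H$. Let $C\equiv r/s$ be one with $|r/s|$ least. The $(k-1)$st powers in $\Z_p^*$ form a group of order $L\geq 3$, which therefore contains some $\zeta\neq\pm1$. Let $r_1/s_1$ and $r_2/s_2$ represent $C\zeta$ and $C\zeta^{-1}$. Then $r^2s_1s_2\equiv s^2r_1r_2$ mod $p$, and this is an equality because $p>2H^4$. So $(r/s)^2=(r_1/s_1)(r_2/s_2)$, and minimality forces $r_1/s_1=\pm r/s$. This gives $\zeta=\pm1$, a contradiction.

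For the $C$ just found put $\U:=\{x\in\Z_p^*:Ax^{k-1}=C\}$. This is a coset of the group $G$ of $d$ solutions to $z^{k-1}=1$. The sum to be estimated is $\sigma(v):=\sum_{x\in\U}e_p(vx)$ with $v=m(a+bC)\neq 0$. Since $\sigma(vz)=\sigma(v)$ for $z\in G$, we have
\[
d\,|\sigma(v)|^2\leq\sum_{y\in\Z_p}|\sigma(y)|^2=pd.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Write $\bar n$ for the inverse of $n$ mod $p$. The next lemma is a standard criterion of Erd\H{o}s-Tur\'an type, with the constants that we need.

\begin{lemma}\label{box}
Let $H=300n^3$ and $p>2H$. Suppose that $\U\subseteq\Z_p$ is nonempty, and that the sums
$$ V(a,b):=\sum_{x\in\U}e_p\bigl(\bar n(ax+bAx^k)\bigr) $$
satisfy
\begin{equation}\label{need}
|V(a,b)|\leq\frac{|\U|}{10n^2}\qquad\text{whenever } 0<\max\{|a|,|b|\}\leq H.
\end{equation}
Then $f(I_i)\cap I_j\neq\emptyset$ for all $i,j$.
\end{lemma}

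\begin{proof}
Put $h=\lceil p/(3n)\rceil$. Let $Q$ count the solutions of
$$ x\equiv i+n(u_1+u_2),\qquad Ax^k\equiv j+n(u_3+u_4)\quad\text{mod } p, $$
with $x\in\U$ and integers $0\leq u_1,\ldots,u_4<h$. As $1\leq i,j\leq n$, both right-hand sides are positive and less than $n+2p/3<p$. They therefore lie in $I_i$ and $I_j$ respectively, and it suffices to show that $Q>0$. By orthogonality
$$ p^2Q=\sum_{|a|,|b|<p/2}e_p\bigl(-\bar n(ai+bj)\bigr)W(a)^2W(b)^2V(a,b),\qquad W(a):=\sum_{u=0}^{h-1}e_p(-au). $$
Orthogonality again, and the geometric series bound $|W(a)|\leq p/(2|a|)$ for $0<|a|<p/2$, give
$$ \sum_{|a|<p/2}|W(a)|^2=ph,\qquad \sum_{H<|a|<p/2}|W(a)|^2\leq\frac{p^2}{2H}. $$
The term $(a,b)=(0,0)$ equals $h^4|\U|$. We use \eqref{need} for the other terms with $|a|,|b|\leq H$, and $|V(a,b)|\leq|\U|$ for the rest. Since $p\leq 3nh$, this yields
\[
\frac{p^2Q}{|\U|}\geq h^4-\frac{(ph)^2}{10n^2}-2\cdot ph\cdot\frac{p^2}{2H}\geq h^4\Bigl(1-\frac9{10}-\frac{27}{300}\Bigr)>0.\qedhere
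\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take
$$ D=4\cdot 10^4\,n^8,\qquad H=300n^3. $$
Then $p>5\cdot10^{23}n^{40}$ exceeds both $4D^5=4.096\cdot 10^{23}n^{40}$ and $2H^4=1.62\cdot10^{10}n^{12}$. Since $k\neq 1,(p+1)/2$ we have $L\geq 3$. By Lemma \ref{box} we need only find a nonempty set $\U$ satisfying \eqref{need}.

If $L\geq 2D^2$ we take $\U=\Z_p$. Then $V(a,b)=S(\bar na,\bar nAb)$, and Theorem \ref{binomial} bounds this in absolute value by
$$ \sqrt2\,pD^{-1/4}=\frac{p}{10n^2}. $$

If $L<2D^2$ we take the set $\U$ of Theorem \ref{coset}, so that $|V(a,b)|\leq\sqrt p$ for the pairs in \eqref{need}. From $\sqrt p>2D^{5/2}$ we get
$$ |\U|=\frac{p-1}{L}>\frac{p}{4D^2}>\frac{\sqrt D}{2}\sqrt p=100n^4\sqrt p, $$
and \eqref{need} holds in this case too.
\end{proof}

\end{document}
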